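# Bounces on the Brane without Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

A brane universe with a positive cosmological constant can bounce outside an anti-de Sitter black hole only if the horizon is spherical and the mass does not exceed a critical value. This is known for a homogeneous, isotropic brane in a static bulk. We remove these assumptions in every dimension. The bulk need only obey the dominant energy condition, and light rays sent into it from the brane must reach a trapped surface before they focus. We prove that the Friedmann equation then survives as a sharp inequality, with a radiation term fixed by the local entropy density of the horizon. A bounce requires spatial slices that admit positive scalar curvature. For spin slices, which include all orientable three-dimensional ones, it also requires that a mass read off from the horizon not exceed precisely the old critical value. For a 2+1-dimensional brane the total horizon area obeys the corresponding bound. In higher dimensions the total area obeys no bound at all.

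## 1 Introduction

Supernova observations [1] point to a positive cosmological constant, and hence to a future resembling de Sitter (dS) space. Whether such a universe can also have a dS past, with a bounce in place of a big bang, depends on how much it contains. Brane worlds [2] turn this into a question of geometry. The universe is the boundary of an anti-dS bulk, and its radiation is the holographic image of a bulk black hole [3,4].

For an $n$-dimensional Friedmann–Robertson–Walker (FRW) brane of tension $\sigma$, moving around a static black hole of mass $M$, the scale factor $a$ obeys

$$
H^2=\mathcal H^2-\frac{k}{a^2}+\frac{\omega_nM}{a^n},\qquad \mathcal H^2\equiv\frac{\sigma^2}{(n-1)^2}-\frac1{L^2}>0 . \tag{1}
$$

Here $H=\dot a/a$, $L$ is the anti-dS radius, and $k=+1,0,-1$ labels the horizon geometry. Also $\omega_n=16\pi G_{n+1}/[(n-1)\mathcal V]$, with $\mathcal V$ the spatial volume at $a=1$. Below, $\omega_n$ takes its value for the round sphere unless stated otherwise.

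Petkou and Siopsis [5] found that, for $k=+1$, $H$ can vanish only if $M\le M_c$, where

$$
\omega_nM_c=\frac2n\left(\frac{n-2}{n\mathcal H^2}\right)^{(n-2)/2}. \tag{2}
$$

Medved [6] solved the case $n=4$ for all three geometries and found that the critical mass is zero when $k=0$ or $-1$. Two questions are left by this analysis.

*The role of symmetry.* Equation (1) is an ordinary differential equation only because the model is so symmetric. Later work added bulk charge [7,8] and general time-dependent bulk matter [9], while keeping the spatial slices maximally symmetric. Without that symmetry the equations on the brane do not close, since they contain the bulk Weyl tensor [10]. It is then unclear whether any critical mass remains.

*The role of holography.* Medved explained the threshold qualitatively, using the dS entropy bound [11] and a conjectured mass bound [12]. He argued that the relevant bound should be local, and he asked for a quantitative derivation of $M_c$.

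Two families of geometric results come close to these questions. The first bounds the mean curvature of a Riemannian boundary by its size, measured with maps to a sphere [13–16]. These inequalities contain no horizon term, so they cannot detect a mass. The second consists of Penrose inequalities, including localized time-symmetric ones [17] and the recently announced spacetime and anti-dS versions [18]. These bound a total horizon area by a total mass. We shall see that, for $n\ge4$, the total area at a bounce can be arbitrarily large.

In this paper we prove an inequality that combines features of both families. It holds on a light sheet [19] running from the brane to a trapped surface, and it needs no symmetry, stationarity or special slicing of the bulk. It says that Eq. (1), with $=$ replaced by $\ge$, holds at some point of the spatial slice. Both the topological dichotomy of [6] and the exact value (2) follow.

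The proof adapts Gromov's method of prescribed mean curvature [13] to a light sheet and uses Llarull's spinor estimate [20]. To our knowledge, the inequality is new, as is the estimate along a single light ray that makes it sharp.

Section 2 describes the model and derives a transport inequality along the light sheet. Section 3 integrates it, case by case, and obtains the critical mass. Section 4 gives the holographic reading, and Section 5 concludes.

## 2 A General Brane-World Scenario

Let $n\ge3$, and write $d=n-1$ for the spatial dimension of the brane. All fields are smooth. We make three assumptions.

**(A)** *The bulk.* The $(n+1)$-dimensional metric obeys $G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G_{n+1}T_{\mu\nu}$, with $\Lambda=-n(n-1)/2L^2$, and $T_{\mu\nu}$ satisfies the dominant energy condition. For future null vectors with $g(\xi,\ell)=-2$, this gives

$$
{\rm Ric}(\xi,\xi)\ge0,\qquad G(\xi,\ell)\ge-\frac{d(d+1)}{L^2}. \tag{3}
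$$

**(B)** *The brane.* It is a timelike boundary of the bulk, with outward unit normal $\eta$, induced metric $h_{\mu\nu}$ and junction condition

$$
\mathcal K_{\mu\nu}-\mathcal K h_{\mu\nu}=-\sigma h_{\mu\nu}+S_{\mu\nu},\qquad \sigma>d/L . \tag{4}
$$

The brane matter $S_{\mu\nu}$ may vanish. Let $B$ be a closed, connected, spacelike slice of the brane, with future unit normal $u$ in the brane. We require $\varepsilon\equiv S(u,u)\ge0$ on $B$.

The local Hubble rate $H$ is the expansion of $B$ along $u$, divided by $d$. We call $B$ a *turning slice* if $H\equiv0$ on it. This is our definition of the moment of a bounce, and it includes moments of recollapse as well.

Contracting Eq. (4) with $u^\mu u^\nu$ shows that the expansion of $B$ along $\eta$ is $\sigma+\varepsilon$. The null normals $u\pm\eta$ therefore have expansions $dH\pm(\sigma+\varepsilon)$.

**(C)** *The black hole.* The light rays leaving $B$ along $u-\eta$ are initially converging, which is automatic if $H\le0$. Before reaching a focal point, they arrive at a smooth cross-section $\Sigma$ whose other future null expansion is non-positive.

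Assumption (C) replaces the static black hole of [5,6]. It holds there for every slice outside the horizon, with $\Sigma$ on the horizon. If $\Sigma$ is moved slightly inside, (C) persists under all small perturbations. We impose no smallness on the shear of the rays, and distinct rays may cross.

Scale the affine parameter $s$ of each ray so that $B$ is at $s=0$ and $\Sigma$ is at $s=1$. The light sheet is then $\mathcal N=B\times[0,1]$, with geodesic generator $\xi=\partial_s$. Let $\gamma(x,s)$ be the metric on the surfaces of constant $s$, and define

$$
J=\sqrt{\frac{\det\gamma(x,s)}{\det\gamma(x,0)}},\qquad \beta=-\partial_s\ln J,\qquad z(x)=J(x,1)^{1/d}.
$$

Thus $z$ is the factor by which a bundle of rays shrinks, in linear size, between the brane and $\Sigma$.

A *section* of $\mathcal N$ is a graph $s=w(x)$. Because $\xi$ is null and normal to $\mathcal N$, the metric of a section is $\gamma(x,w(x))$, with no dependence on the slope of $w$. Let $\ell$ be its null normal with $g(\xi,\ell)=-2$, and let $\theta$ be its expansion along $\ell$. Then $\theta\le0$ on $\Sigma$, while on $B$

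$$
\beta_0\theta_0=(\sigma+\varepsilon)^2-d^2H^2,\qquad \beta_0>0. \tag{5}
$$

A subscript $0$ denotes the value at $s=0$.

We need two formulas for $\theta$. A section has tangents $e_A=\partial_A+w_A\xi$ and null normal $\ell=\bar\ell+2\gamma^{AB}w_A\partial_B+|\nabla w|^2\xi$, where $\bar\ell$ belongs to the surfaces of constant $s$. Substituting in $\theta=-\gamma^{AB}g(\ell,\nabla_{e_A}e_B)$ gives

$$
\theta[w]=2\gamma^{AB}(x,w)\,\partial_A\partial_Bw+b(x,w,\partial w). \tag{6}
$$

Here $b$ is a polynomial of degree at most two in $\partial w$, with smooth coefficients. The higher terms drop out because $\nabla_\xi\xi=0$ and $g(\xi,\nabla_A\xi)=0$.

Secondly, under a displacement $v\xi$ of the section, Lemma 3.1 of [21] gives

$$
\delta\theta=2\Delta v-4\zeta\cdot\nabla v-\left[R-\beta\theta-G(\xi,\ell)-2|\zeta|^2+2\,{\rm div}\,\zeta\right]v . \tag{7}
$$

The operators and the scalar curvature $R$ are those of the section, and $\zeta_A=-\frac12g(\xi,\nabla_{e_A}\ell)$. The term in [21] that accounts for a rescaling of $\ell$ vanishes here, since $\xi$ is geodesic and $g(\xi,\ell)$ is fixed.

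We can now find a stable section with prescribed expansion. Below, $\lambda_1$ denotes the lowest eigenvalue of an operator.

**Lemma 1.** *Let $\psi$ be a smooth function on $\mathcal N$, with $\psi<\theta$ on $B$ and $\psi>\theta$ on $\Sigma$. Then some section satisfies $\theta=\psi$ and*

$$
\lambda_1(-2\Delta+Q)\ge0,\qquad Q\equiv R-\beta\theta+\partial_s\psi-G(\xi,\ell). \tag{8}
$$

*Proof.* Consider the flow

$$
\partial_tw=\theta[w]-\psi(x,w),\qquad w|_{t=0}=0 .
$$

Flows of this kind were introduced in [22]. By Eq. (6) it is parabolic, so it exists for a short time. The speed $v=\partial_tw$ is initially positive and solves a linear homogeneous parabolic equation, so it stays positive. If $w$ reached $1$ for a first time, Eq. (6) at the point of contact would give $\theta[w]\le\theta[1]<\psi$. This contradicts $v>0$. Hence $0\le w<1$.

The equation is scalar and uniformly parabolic. It can be written in divergence form with a remainder growing at most quadratically in $\partial w$. Bounded solutions of such equations obey interior $C^{1,\alpha}$ estimates depending only on the bound and the coefficients [23, Ch. V, §§1 and 3]. Schauder estimates then bound all derivatives, uniformly in time. The flow therefore exists for all $t$ and, being monotone, converges smoothly to a section $w_\infty$. Since $w$ is bounded, $v\to0$, and so $\theta=\psi$ on $w_\infty$.

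For stability we use the substitution of Galloway and Schoen [24]. With $Y=\nabla\ln v-\zeta$, Eq. (7) becomes

$$
\partial_t\ln v=2\,{\rm div}\,Y+2|Y|^2-Q . \tag{9}
$$

Take any smooth $f$ on $B$, and define $f_t=f\,[J(x,w_\infty)/J(x,w)]^{1/2}$. Then $f_t^2\,dA_t=f^2dA_\infty$, and $f_t\to f$ smoothly. Multiply Eq. (9) by $f_t^2$, integrate by parts and complete the square:

$$
\frac{d}{dt}\int f^2\ln v\;dA_\infty\ge-\int\left(2|\nabla f_t|^2+Qf_t^2\right)dA_t .
$$

If $\int(2|\nabla f|^2+Qf^2)\,dA_\infty$ were negative, the right side would have a positive limit. Then $\int f^2\ln v\,dA_\infty$ would tend to $+\infty$, which is impossible because $v$ is bounded. ∎

Call a continuous function $P$ on $\mathcal N$ a *curvature ceiling* if

$$
\lambda_1(-2\Delta+R-P)\le0\quad\text{on every section.}
$$

Given a ceiling, Lemma 1 reduces our problem to a single ray.

**Lemma 2.** *If $P$ is a curvature ceiling, then along at least one ray*

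$$
\theta_0\le\int_0^1J\left(P+\frac{d(d+1)}{L^2}\right)ds . \tag{10}
$$

*Proof.* Suppose that Eq. (10) fails on every ray. By compactness there are a smooth $\tilde P>P$ and a constant $\delta>0$ such that the function $\psi$ defined by

$$
J\psi=\delta+\int_s^1J\left(\tilde P+\frac{d(d+1)}{L^2}\right)ds'
$$

satisfies $\psi<\theta$ on $B$. On $\Sigma$ we have $\psi>0\ge\theta$, so Lemma 1 applies.

By construction, $\partial_s\psi-\beta\psi=-\tilde P-d(d+1)/L^2$. On the section given by Lemma 1, Eq. (3) then yields $Q\le R-\tilde P<R-P$. Hence $\lambda_1(-2\Delta+R-P)>0$ there, a contradiction. ∎

## 3 Inhomogeneous Cosmology on the Brane

It remains to choose $P$ and to estimate the integral in Eq. (10). Fix a ray, and let a prime denote $\partial_s$. The expansion tensor $\chi=\frac12\gamma^{-1}\gamma'$ has trace $-\beta$. Raychaudhuri's equation and Eq. (3) give

$$
\beta'\ge|\chi|^2\ge\beta^2/d .
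$$

In particular, $\beta$ stays positive. For $y=J^{1/d}$ we have $y'=-\beta y/d$ and $(\beta y)'\ge0$. Therefore

$$
-y'\ge\beta_0/d,\qquad 0<z<1, \tag{11}
$$

and

$$
\int_0^1J\,ds\le\frac d{\beta_0}\int_z^1y^d\,dy=\frac{d\,(1-z^{n})}{(d+1)\beta_0}.
$$

Now multiply Eq. (10) by $\beta_0/d^2$, and use Eq. (5) and $\varepsilon\ge0$. At some point of $B$,

$$
H^2\ge\mathcal H^2+\frac{z^n}{L^2}-\frac{\beta_0}{d^2}\int_0^1JP\,ds . \tag{12}
$$

We apply this with three ceilings.

**CASE (1): $B$ is spin.** This covers every orientable slice when $n=3$ or $4$.

Let $\phi$ be any smooth map of non-zero degree from $B$ to the unit sphere $S^d$. Let $\mu_1,\dots,\mu_d\ge0$ be the singular values of its differential with respect to $\gamma(x,s)$. Define

$$
N=\sum_i\mu_i,\qquad P=\sum_{i\ne j}\mu_i\mu_j,\qquad a(x)=\frac{d}{N(x,0)}\in(0,\infty]. \tag{13}
$$

The function $a$ is a local scale factor. For the identity map of a round sphere, it is the radius.

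That $P$ is a ceiling is Llarull's estimate [20], which we recall. Regard $\phi$ as a map on a given section. Its singular values are $\mu_i(x,w(x))$. Twist the Dirac operator of the section by the pulled-back spinor bundle of $S^d$, with connection $\nabla_X+\tau X\cdot{}$. For some $\tau\in[-\frac12,\frac12]$, this operator has a non-zero harmonic spinor $\Psi$. This follows from the index theorem for even $d$ and from spectral flow for odd $d$; see [25] and [26, §§5.1–5.2].

Choose orthonormal frames with $d\phi(e_i)=\mu_i\hat e_i$. The twisting term in the Lichnerowicz formula is

$$
-\left(\tfrac14-\tau^2\right)\sum_{i\ne j}\mu_i\mu_j\;e_ie_j\otimes\hat e_i\hat e_j ,
$$

whose norm is at most $P/4$. With $f=|\Psi|$, Kato's inequality gives $\int[4|\nabla f|^2+(R-P)f^2]\le0$. So $P$ is a ceiling.

The difficulty is that shear can make $P$ far larger than it is in an isotropic contraction. Shear also focuses the rays, and the next lemma shows that this second effect always compensates for the first.

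**Lemma 3.** *Along every ray,*

$$
\int_0^1JP\,ds\le\frac{d^2}{\beta_0a^2}\left(1-z^{n-2}\right). \tag{14}
$$

*Proof.* Along the ray, $A=d\phi_x$ is a fixed linear map. The operator $C=A\gamma^{-1}A^T$ is positive definite on the image of $A$, so $N={\rm tr}\,C^{1/2}$ is smooth in $s$. In the frames above, $C'_{ij}=-2\mu_i\mu_j\chi_{ij}$. Writing $\mu={\rm diag}(\mu_i)$, we find

$$
N'=\tfrac12{\rm tr}\left(C^{-1/2}C'\right)=-{\rm tr}(\mu\chi).
$$

Now set $W=JN^2/\beta$. Using $J'=-\beta J$, $\beta'\ge|\chi|^2$ and $P=N^2-|\mu|^2$, we obtain

$$
W'\le-J\left[N^2+\frac{2N}{\beta}{\rm tr}(\mu\chi)+\frac{N^2}{\beta^2}|\chi|^2\right]
=-JP-J\left|\mu+\frac N\beta\chi\right|^2 . \tag{15}
$$

It follows that $Z(s)\equiv W_0-\int_0^sJP\,ds'$ satisfies $Z\ge W$. The Cauchy–Schwarz inequality gives $P\le\frac{d-1}{d}N^2$, and so

$$
Z'=-JP\ge-\frac{d-1}{d}\,\beta W\ge-\frac{d-1}{d}\,\beta Z .
$$

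Thus $ZJ^{-(d-1)/d}$ is non-decreasing, and $Z(1)\ge W_0z^{d-1}$. Since $W_0=d^2/(\beta_0a^2)$, this is Eq. (14). ∎

**CASE (2): $B$ admits no metric of positive scalar curvature.** Here $P=0$ is a ceiling. For $d=2$, use a constant test function and the Gauss–Bonnet theorem. For $d\ge3$, positivity of $-2\Delta+R$ would imply positivity of the conformal Laplacian $-\frac{4(d-1)}{d-2}\Delta+R$. The section would then be conformal to a metric of positive scalar curvature, which is excluded.

**CASE (3): $n=3$.** Write the total area of $\Sigma$ as $4\pi r_A^2$, and take $P=2z^2/(r_A^2J)$. On every section,

$$
\int P\,dA=\frac2{r_A^2}\int_Bz^2\,dA_0=8\pi\ge\int R\,dA ,
$$

so $P$ is a ceiling. Put $a=r_A/z$. Then $\int_0^1JP\,ds=2/a^2$. Integrating Eq. (11) gives $1-z\ge\beta_0/2$, so Eq. (14) holds in this case too.

To collect these results, let $\mathsf M(r)$ be the mass of the anti-dS Schwarzschild black hole with horizon radius $r$:

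$$
\omega_n\mathsf M(r)=r^{n-2}\left(1+r^2/L^2\right).
$$

Inserting each ceiling into Eq. (12) proves the following.

**Theorem 1 (Friedmann inequality).** *Assume (A)–(C).*

*In Case (1), for every map $\phi$ of non-zero degree, and also in Case (3), there is a point of $B$ at which*

$$
H^2\;\ge\;\mathcal H^2+\frac{z^n}{L^2}-\frac{1-z^{n-2}}{a^2}\;=\;\mathcal H^2-\frac1{a^2}+\frac{\omega_n\mathsf M(az)}{a^n}. \tag{16}
$$

*The first form is understood where $a=\infty$.*

*In Case (2), there is a point of $B$ at which*

$$
H^2\ge\mathcal H^2+z^n/L^2. \tag{17}
$$

In Eq. (16), the product $az$ plays the part of the horizon radius. This leads us to define, for spin slices,

$$
r_\Sigma=\sup_\phi\,\min_{x\in B}\,a(x)z(x),\qquad M_\Sigma=\mathsf M(r_\Sigma), \tag{18}
$$

where the supremum is over smooth maps of non-zero degree.

This radius is positive, and it is at most the area radius of $\Sigma$. Indeed, the arithmetic–geometric mean inequality gives

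$$
\int_Ba^{-d}\,dA_0\ge\int_B|\det d\phi|\,dA_0\ge|S^d| ,
$$

so that $|\Sigma|=\int_Bz^d\,dA_0\ge(\min az)^d\,|S^d|$. In the $k=+1$ model of [5,6], the identity map attains this bound. There $r_\Sigma$ is the horizon radius and $M_\Sigma=M$.

For any $M>0$, elementary calculus and Eq. (2) give

$$
\max_{a>0}\left(\frac1{a^2}-\frac{\omega_nM}{a^n}\right)=\mathcal H^2\left(\frac{M_c}{M}\right)^{2/(n-2)},
$$

with the maximum at $a^{n-2}=n\omega_nM/2$. Apply this to Eq. (16) with $M=\mathsf M(\min az)$, noting that $\mathsf M$ is increasing. If $a=\infty$ at the point in question, Eq. (16) already gives $H^2>\mathcal H^2$. Taking the supremum over $\phi$, and treating Cases (2) and (3) likewise, we reach the main result.

**Theorem 2 (Critical mass).** *Assume (A)–(C). If $B$ is spin, then*

$$
\max_BH^2\;\ge\;\mathcal H^2\left[1-\left(\frac{M_c}{M_\Sigma}\right)^{2/(n-2)}\right]. \tag{19}
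$$

*If $B$ is a turning slice, then:*

*(a) $B$ admits a metric of positive scalar curvature;*

*(b) if $B$ is spin, $M_\Sigma\le M_c$;*

*(c) if $n=3$, $\mathsf M(r_A)\le M_c$, where $4\pi r_A^2$ is the total area of $\Sigma$.*

Let us compare these statements with the symmetric solutions.

(i) The results are sharp. For the FRW branes, $z=r_H/a$, where $r_H$ is the horizon radius. Equations (16) and (17) then reduce to Eq. (1), with equality, for $k=+1$ and $k=0$ respectively. For every $M\ge M_c$, Eq. (19) is an equality on the slice with $a^{n-2}=n\omega_nM/2$. At $M=M_c$ this is the static brane, which saturates (b) and (c).

(ii) For a four-dimensional brane, statement (b) reads

$$
4\mathcal H^2r_\Sigma^2\left(1+r_\Sigma^2/L^2\right)\le1 .
$$

This is the threshold $4\omega_4M\mathcal H^2\le1$ of [5,6]. It now holds for inhomogeneous and anisotropic branes, with gravitational waves and matter in the bulk.

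(iii) Closed flat and hyperbolic manifolds admit no metric of positive scalar curvature [27]. The vanishing of the critical mass for $k=0,-1$ is thus a topological fact. No choice of metric on such a slice, and no bulk satisfying (A) and (C), can produce a turning point.

(iv) Flat branes do bounce in a charged bulk [7]. There is no conflict, because that bounce lies behind the inner horizon [8]. The ingoing rays meet no trapped section, so (C) fails.

## 4 Holographic Interpretation

We may assign to each point of the brane the horizon area that its light rays reach, as is done in holographic hydrodynamics [28]. Taking $\Sigma$ to be marginally trapped, this defines an entropy density

$$
\mathfrak s(x)=\frac{z(x)^{n-1}}{4G_{n+1}} .
$$

Equation (16) then says that, at some point, this entropy gravitates at least as strongly as it would in a homogeneous universe.

The radius $r_\Sigma$ also has a meaning on the brane. Replacing the spatial metric $\gamma_0$ by $z^2\gamma_0$ replaces $a$ by $az$. So, up to a constant factor, $r_\Sigma$ is the radius of the universe measured in units of the local thermal length $\mathfrak s^{-1/(n-1)}$. Theorem 2 states that this radius cannot exceed a critical value at a bounce. Since $M_c$ emerges with its exact coefficient, this supplies a quantitative derivation of the kind sought in [6].

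The bound is also local, as [6] anticipated. Define $r_c$ by $\mathsf M(r_c)=M_c$. Let $U$ be a geodesic ball in a spin turning slice. Suppose its radius $D$ is below the injectivity radius at its center, and its sectional curvature is at most $\pi^2/D^2$.

By Rauch's comparison theorem, polar coordinates wrap $U$ once around $S^d$ with Lipschitz constant $\pi/D$, the complement of $U$ going to a point (compare [26, §2]). The map can be smoothed at arbitrarily small cost in this constant, while remaining constant outside $U$.

Outside $U$ we have $a=\infty$, so Eq. (16) cannot hold there with $H=0$. The point supplied by Theorem 1 therefore lies in $U$. At that point $a<1/\mathcal H$ and $az\le r_c$. Removing the smoothing, we get

$$
D\le\frac\pi{\mathcal H},\qquad D^{\,n-1}\inf_U\mathfrak s\le\frac{(\pi r_c)^{n-1}}{4G_{n+1}} . \tag{20}
$$

No such ball can be filled throughout with more than a fixed amount of entropy, whatever the geometry and entropy of the rest of the slice.

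One might hope to bound the total entropy instead. Theorem 2(c) does so for $n=3$, but no such bound exists for $n\ge4$.

To see this, take the bulk to be the product of an $n$-dimensional Schwarzschild spacetime, of horizon radius $r_h$, with a circle. It is Ricci-flat, so $8\pi G_{n+1}T_{\mu\nu}=\Lambda g_{\mu\nu}$. This is a positive vacuum energy, and (A) holds.

Place the brane at $r=2r_h$, with $S_{\mu\nu}$ defined by Eq. (4). Its static slices are turning slices. Their mean curvature along $\eta$ is a positive multiple of $1/r_h$, so $\varepsilon\ge0$ for small enough $r_h$. The radial light rays reach the horizon without focal points, so (B) and (C) hold. Yet the horizon area is proportional to the length of the circle, which is arbitrary. For a four-dimensional brane, therefore, a quantity such as $r_\Sigma$ must take the place of the total area.

Finally, we can compare the threshold with the dS entropy bound [11]. Suppose that $\mathcal HL\ll1$, so that Newton's constant on the brane is of order $G_{n+1}/L$. The entropy $S_c$ of the critical black hole and the dS entropy $S_{dS}$ then scale as

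$$
S_c\sim\frac{L^{n-1}}{G_{n+1}}(\mathcal HL)^{-(n-1)(n-2)/n},\qquad S_{dS}\sim\frac{L^{n-1}}{G_{n+1}}(\mathcal HL)^{-(n-2)} .
$$

Their ratio tends to zero as $\mathcal HL\to0$. In this regime the dS bound is far from saturated at the threshold, and it is the light-sheet inequality (16) that fixes $M_c$.

## 5 Conclusion

We have studied a brane with a positive cosmological constant in a bulk of any dimension, assuming no symmetry of either. A flow on the light sheet reduces the problem to a single ray, along which focusing compensates for shear. The Friedmann equation is thereby replaced by the sharp inequalities (16) and (17).

Both features of the symmetric model survive. A bounce outside a black hole requires a slice that admits positive scalar curvature, and the mass seen from a spin slice cannot exceed the value (2). The bound governs the total horizon area when $n=3$. In higher dimensions it governs the radius (18) and the local entropy density.

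The theorems have definite limits. They give necessary conditions for a turning slice, and they do not assert that a subcritical universe goes on to expand forever. A contracting brane might also re-expand at different times in different places, without any turning slice; Eq. (19) still applies to each of its slices that satisfies our assumptions. In addition, $M_\Sigma$ is a property of a light sheet and need not be conserved.

Three problems remain. The first is to allow focal points before the rays reach $\Sigma$. The second is to remove the spin assumption when $n\ge5$. The third is to classify the light sheets on which equality holds.
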